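\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
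\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Restricting $F$-singularities to fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patakfalvi, Schwede and Zhang on restricting test ideals and non-$F$-pure ideals to the fibers of a flat family. Uniform stabilization on the fibers comes from counting monomials, which also yields an explicit bound. The statements about the total space then follow from a single rule for descending ideals along the Frobenius of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The use of Frobenius to measure singularities in characteristic $p>0$ goes back to Kunz \cite{Kun69}. Two of the main invariants in this subject are the test ideal $\tau$ and the non-$F$-pure ideal $\sigma$. For applications to moduli one needs to know how they vary in a flat family $f:X\to V$.

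Hashimoto studied $F$-injectivity and $F$-rationality in families in \cite{Has01}. For the ideals themselves there is an obstacle: by \cite[Example 4.7]{MY09}, the test ideal of the total space need not restrict to the test ideal of a general fiber. Patakfalvi, Schwede and Zhang \cite{PSZ18} overcame this by pulling the family back along the iterated Frobenius $V^{ne}\to V$. On $X_{V^{ne}}=X\times_VV^{ne}$ they defined relative ideals $\sigma_{ne}(X/V,\Delta)$ and $\tau_{ne}(X/V,\Delta)$. Our purpose is to give a simpler proof of their main theorem.

Let $V$ be Noetherian, integral and $F$-finite. Let $f$ be flat, equidimensional and of finite type, with geometrically reduced, G1 and S2 fibers. Let $\Delta\geq0$ be a $\mathbb{Q}$-divisor which can be restricted to the fibers and for which $(p^e-1)(K_{X/V}+\Delta)$ is Cartier; Notation \ref{not:basic} has the details. A \emph{perfect point} of $V$ is a morphism $s:\Spec K\to V$ with $K$ a perfect field. It lifts uniquely to $V^{ne}$, so ideals on $X_{V^{ne}}$ can be restricted to $X_s$. The relative test ideal depends on an auxiliary ideal $I\subseteq\O_X$. We call $I$ \emph{admissible} if it is the unit ideal at the generic points of all fibers and $I\cdot\O_{X_s}\subseteq\tau(X_s,\Delta_s)$ for every perfect point $s$.

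\begin{theoremA}[{\cite[Theorem A]{PSZ18}}]
Admissible ideals exist \textnormal{(Proposition \ref{prop:I})}. Fix one. Then there is an integer $N$ such that the following hold for all $n\geq N$.
\begin{enumerate}
\item \textnormal{[Corollary \ref{cor:sigma}, Theorem \ref{thm:tau}]} For every perfect point $s$ of $V$,
\[
\sigma_{ne}(X/V,\Delta)\cdot\O_{X_s}=\sigma(X_s,\Delta_s)
\quad\text{and}\quad
\tau_{ne}(X/V,\Delta)\cdot\O_{X_s}=\tau(X_s,\Delta_s).
\]
\item \textnormal{[Proposition \ref{prop:basechange}]} For every $T\to V$, the ideals $\sigma_{ne}(X/V,\Delta)$ and $\tau_{ne}(X/V,\Delta)$ generate $\sigma_{ne}(X_T/T,\Delta_T)$ and $\tau_{ne}(X_T/T,\Delta_T)$ respectively.
\item \textnormal{[Theorem \ref{thm:abs-sigma}]} If $V$ is regular, then for every perfect point $s$ of $V$,
\[
\sigma(X_{V^{ne}},\Delta_{V^{ne}})\cdot\O_{X_s}=\sigma(X_s,\Delta_s).
\]
\item \textnormal{[Theorem \ref{thm:abs-tau}]} If $V$ is regular, there is a dense open set $U\subseteq V$, independent of $n$, such that for every perfect point $s$ of $U$,
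\[
\tau(X_{V^{ne}},\Delta_{V^{ne}})\cdot\O_{X_s}=\tau(X_s,\Delta_s).
\]
\end{enumerate}
\end{theoremA}

In \cite{PSZ18}, part (a) is proved by stabilizing on the perfected generic fiber, spreading out by generic freeness, propagating to higher iterates, and applying Noetherian induction on $V$. This is done once for $\sigma$ and once for $\tau$. Part (c) needs further work at each special point: a splitting of the base compatible with that point is built using completion and Fedder's lemma, and then $F$-adjunction and a comparison under field extension are applied. The later variants in \cite[Section 6.2]{Pat17} and \cite[Appendix A]{ST21} adapt the method of \cite{PSZ18}.

We replace these steps by two observations. First, on an affine chart, the ideals that approximate $\sigma$ and $\tau$ on a fiber are generated inside the span of one finite set of monomials, the same for all fibers. The number of these monomials serves as $N$ (Proposition \ref{prop:uniform}). Second, the absolute $p^{-e}$-linear map of $X_{V^{ne}}$ acts on an ideal by applying the relative map and then taking the smallest ideal defined over $V^{ne}$ that contains the result (Corollary \ref{cor:compare}). This traps the absolute ideal between two ideals whose restrictions are known. No stratification of $V$ is made, and special points need no separate argument.

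Both tools are known in other settings. That $p^{-e}$-linear maps contract degrees is due to Anderson \cite{And00}. It was applied to test ideals in \cite{BMS08,BSTZ10,Bli13}, and Katzman and Schwede \cite{KS12} used it to bound the number of iterations in an algorithm over a fixed ring. Lemma \ref{lem:dual} is the description of Frobenius roots in \cite[Proposition 2.5]{BMS08}; its main inclusion also appears in \cite[Section 3]{PSZ18}, where it gives one-sided comparisons under base change. The definitions are those of \cite{PSZ18}, and so is the plan of building $I$ from cubes, which rests on a test element argument from \cite{Hoc07,Sch11}. What we contribute is the deduction of Theorem A from these tools. No result of \cite{PSZ18} is used in it.

\begin{remark}
The proof also covers the extensions considered in \cite{PSZ18}: part (c) over an $F$-pure quasi-Gorenstein base (Remark \ref{rem:Fpure}), and arbitrary maps in place of divisors (Remark \ref{rem:maps}). Example \ref{ex:U} shows that one cannot take $U=V$ in (d).
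\end{remark}

\subsection{Organization}
Section \ref{sec:setup} contains the definitions and their behavior under base change. Section \ref{sec:sigma} proves the two observations above and applies them to $\sigma$. Section \ref{sec:tau} applies them to $\tau$.

\section{Notation and setup}\label{sec:setup}

All schemes are Noetherian of characteristic $p>0$. We put $q=p^e$ and write $M^{1/q}$ for $F^e_*M$.

\begin{notation}\label{not:basic}
Let $f:X\to V$ be as in the introduction. As in \cite[Remark 2.11]{PSZ18}, we require $D=(q-1)\Delta$ to be an effective Weil divisor with the following properties.
\begin{itemize}
\item There is an open set $X^\circ\subseteq X$, whose complement has codimension at least $2$ in each fiber, on which $f$ is Gorenstein and $D$ is Cartier.
\item $\Supp D$ contains no generic point and no singular codimension one point of a geometric fiber.
\item $\omega_{X^\circ/V}^{1-q}(-D)$ extends to a line bundle $L$ on $X$.
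\end{itemize}
\end{notation}

\subsection{Maps and divisors}
We recall how the ideals in Theorem A are attached to $\Delta$. An $\O_{X_{V^e}}$-linear map $\phi:L^{1/q}\to\O_{X_{V^e}}$ \emph{represents} $\Delta$ if, locally on $X^\circ$,
\begin{equation}\label{eq:represent}
\phi(-)=\Phi(z^{1/q}\cdot-),
\end{equation}
where $z$ is an equation of $D$ and $\Phi$ freely generates $\sHom(L^{1/q},\O_{X_{V^e}})$ over $\O_X^{1/q}$. Over $X^\circ$, duality for the finite relative Frobenius identifies this $\sHom$ with $\O(D)^{1/q}$, and the canonical section of $\O(D)$ gives such a map. The map extends to $X$ and is unique up to an automorphism of $L$. Indeed, in a flat family with S2 fibers, functions extend uniquely across closed sets of fiberwise codimension at least $2$ \cite[Proposition 3.5]{HK04}. We fix this $\phi$.

The absolute case is parallel \cite[Section 4]{BS13}, \cite[Section 2]{MS12}. Let $Y$ be reduced, $F$-finite, G1 and S2, and let $M$ be a line bundle. A map $\gamma:M^{1/q}\to\O_Y$ represents a divisor $\Gamma$ if, away from codimension $2$, it locally has the form \eqref{eq:represent} with $z$ an equation of $(q-1)\Gamma$. After trivializing $M$ we view $\gamma$ as an additive map $\O_Y\to\O_Y$ with $\gamma(u^qy)=u\gamma(y)$. An ideal $\fa$ is \emph{$\gamma$-stable} if $\gamma(\fa)\subseteq\fa$. Then:
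\begin{itemize}
\item $\sigma(Y,\Gamma)$ is the eventual value of the descending chain $\gamma^j(\O_Y)$, see \cite[Lemma 13.1]{Gab04};
\item $\tau(Y,\Gamma)$ is the smallest $\gamma$-stable ideal that is nonzero at every generic point, see \cite[Section 3]{Sch11}.
\end{itemize}
Both commute with localization. We use these references only to know that the two ideals are defined.

\begin{convention}\label{conv:local}
Apart from the existence of $I$, Theorem A can be checked on a finite affine cover of $X$. One takes the largest of the integers $N$ and intersects the sets $U$, which is harmless since $V$ is irreducible. So we assume that $V=\Spec A$, $X=\Spec R$ and $L=R$ unless we say otherwise. For an $A$-algebra $B$ we write $R_B=R\otimes_AB$, and we set
\[
A_n=A^{1/q^n},\qquad R_n=R_{A_n}.
\]
The letter $K$ always denotes a perfect field with a map $A\to K$, that is, a perfect point $s$. This map extends uniquely to $A_n$, and restricting an ideal of $R_n$ to $X_s$ means extending it to $R_K$.
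\end{convention}

\subsection{Base change}
Tensoring $\phi:R^{1/q}\to R_1$ with $B^{1/q}$ over $A_1$ gives an $R_{B^{1/q}}$-linear map $\phi_B:(R_B)^{1/q}\to R_{B^{1/q}}$. We remove the root from the source and write it as an additive map
\[
\psi_B:R_B\to R_{B^{1/q}},\qquad \psi_B(r\otimes b)=\phi(r^{1/q})\,b^{1/q}.
\]
By linearity, $\psi_B$ takes ideals to ideals and $\psi_B(u^qy)=u\psi_B(y)$. For $B=K$ it is a map $\psi_K:R_K\to R_K$. For $B=A_n$ we write simply $\psi:R_n\to R_{n+1}$.

If $B\to C$ is a map of $A$-algebras and $\fa\subseteq R_B$ is an ideal, then
\begin{equation}\label{eq:bc}
\psi_C(\fa R_C)=\psi_B(\fa)\,R_{C^{1/q}}.
\end{equation}
Indeed, both sides are additively generated by the elements $\psi_C(yc)=\psi_B(y)c^{1/q}$ with $y\in\fa$ and $c\in C$.

To see that $\phi_B$ is the right map, we use the following case of the exchange property for $\Ext$. It is used in a similar way in \cite{CRS26}.

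\begin{theorem}[{\cite[Theorem 1.9]{AK80}}]\label{thm:AK}
Let $\Lambda$ be a Noetherian ring, $S$ a flat $\Lambda$-algebra of finite type, and $P$ a finite $S$-module that is flat over $\Lambda$. Suppose that $\Ext^1_{S\otimes k}(P\otimes k,S\otimes k)=0$ for every residue field $k$ of $\Lambda$. Then the formation of $\Hom_S(P,S)$ commutes with every base change $\Lambda\to\Lambda'$.
\end{theorem}

\begin{lemma}\label{lem:represent}
The map $\phi_B$ represents $\Delta_B$. In particular, $\psi_K$ represents $\Delta_s$ on $X_s$.
\end{lemma}

\begin{proof}
We may work on a chart in $X^\circ$ where \eqref{eq:represent} holds, and we must show that $\Phi_B$ is again a free generator. Take $\Lambda=A_1$, $S=R_1$ and $P=R^{1/q}$. The rings $S\otimes k$ and $P\otimes k$ are Gorenstein, and the finite map between them is a homeomorphism on spectra. So $P\otimes k$ is a maximal Cohen--Macaulay module over $S\otimes k$, and the $\Ext^1$ vanishes. Now apply Theorem \ref{thm:AK} with $\Lambda'=B^{1/q}$.
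\end{proof}

\subsection{Composing maps}
\begin{definition}
Fix an ideal $I\subseteq R$. Define ideals $\sigma_n,\tau_n\subseteq R_n$ by
\[
\sigma_0=R,\quad\sigma_{n+1}=\psi(\sigma_n),\qquad\qquad
\tau_0=I,\quad\tau_{n+1}=IR_{n+1}+\psi(\tau_n).
\]
\end{definition}

By \eqref{eq:bc} we have $\sigma_n=\psi^n(R)$ and $\tau_n=\sum_{i\leq n}\psi^i(I)R_n$. The iterate $\phi^n$ of \cite{PSZ18} is the map $r^{1/q^n}\mapsto\psi^n(r)$, so these are the ideals $\sigma_{ne}(X/V,\Delta)$ and $\tau_{ne}(X/V,\Delta)$ defined there. They do not depend on the trivialization of $L$, and hence they glue.

\begin{proposition}\label{prop:basechange}
For every $A$-algebra $B$ and every $n$, the extensions of $\sigma_n$ and $\tau_n$ to $R_{B^{1/q^n}}$ are the corresponding ideals for $R_B$ over $B$, formed with $\Delta_B$ and $IR_B$. In particular,
\begin{equation}\label{eq:fiber}
\sigma_nR_K=\psi_K^n(R_K),\qquad \tau_nR_K=\sum_{i=0}^n\psi_K^i(IR_K).
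\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:represent}, the latter ideals are formed with $\phi_B$. Induct on $n$, applying \eqref{eq:bc} to $A_n\to B^{1/q^n}$.
\end{proof}

\section{Relative non-$F$-pure ideals}\label{sec:sigma}

We begin with uniform stabilization, which we prove for $\sigma$ and $\tau$ together. Write $R$ as a quotient of $A[x_1,\dots,x_m]$. An element of $R_B$ has \emph{size at most $d$} if it is represented by a polynomial over $B$ of degree at most $d$ in each variable. Choose an integer $\delta$ that bounds the sizes of a finite set of generators of $I$ and of the $q^m$ elements
\[
\psi(x^v)\in R_1,\qquad v\in\{0,\dots,q-1\}^m.
\]
Set
\[
N=(2\delta+1)^m.
\]

\begin{proposition}[Uniform stabilization]\label{prop:uniform}
For every $K$, the chains $\sigma_nR_K$ and $\tau_nR_K$ are constant for $n\geq N$.
\end{proposition}

\begin{proof}
Let $E\subseteq R_K$ be the $K$-vector space of elements of size at most $2\delta$, so that $\dim_KE\leq N$. Call an ideal \emph{small} if it is generated by elements of $E$.

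We claim that if $\fa$ is small, then so is $\psi_K(\fa)$. Since $K$ is perfect, every element of $R_K$ is a sum of terms $y^qx^v$ with $0\leq v_i<q$. So $\psi_K(\fa)$ is generated by the elements $\psi_K(x^vg)$ with $g\in\fa\cap E$. Each term of $x^vg$ has the form $cx^{qu+w}$ with $c\in K$, $0\leq w_i<q$ and $u_i\leq\lceil2\delta/q\rceil\leq\delta$. Its image
\[
\psi_K(cx^{qu+w})=c^{1/q}x^u\psi_K(x^w)
\]
has size at most $\delta+\delta$. This proves the claim.

By \eqref{eq:fiber}, the first chain descends from $R_K$ by the rule $\fa\mapsto\psi_K(\fa)$, and the second ascends from $IR_K$ by the rule $\fa\mapsto IR_K+\psi_K(\fa)$. Thus both consist of small ideals. A small ideal is determined by its intersection with $E$, so each chain has at most $N$ strict steps. Since each term determines the next, a chain is constant from its first repetition on.
\end{proof}

\begin{corollary}\label{cor:sigma}
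For $n\geq N$ and every perfect point $s$, we have $\sigma_nR_K=\sigma(X_s,\Delta_s)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:represent} and \eqref{eq:fiber}, the right side is the eventual value of the chain $\sigma_nR_K$.
\end{proof}

\subsection{Comparison with the absolute non-$F$-pure ideal}\label{subsec:abs}
Assume that $V$ is regular. Then $A_1$ is locally free over $A$ by \cite{Kun69}, and $\Hom_A(A_1,A)$ is an invertible $A_1$-module, being a canonical module of a regular ring. Refining our cover, we assume that $A_1$ is free over $A$ and that $\theta$ freely generates $\Hom_A(A_1,A)$ over $A_1$.

Fix $n$. Taking $q^n$-th roots and tensoring with $R$, we find that $R_{n+1}$ is free over $R_n$, and we get a free generator $\theta_n$ of $\Hom_{R_n}(R_{n+1},R_n)$. Put
\[
\gamma=\theta_n\circ\psi:R_n\to R_n.
\]
This map represents $\Delta_{V^{ne}}$ on $X_{V^{ne}}$. Indeed, by Hom-tensor adjunction, composition with $\theta_n$ is an isomorphism of $R_n^{1/q}$-modules
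\[
\Hom_{R_{n+1}}(R_n^{1/q},R_{n+1})\xrightarrow{\ \sim\ }\Hom_{R_n}(R_n^{1/q},R_n).
\]
It therefore preserves the form \eqref{eq:represent}, which $\phi_{A_n}$ has by Lemma \ref{lem:represent}.

\begin{lemma}\label{lem:dual}
Let $S'$ be an $S$-algebra that is free of finite rank, and let $\lambda$ generate $\Hom_S(S',S)$ as an $S'$-module. For ideals $\fc\subseteq S'$ and $\fb\subseteq S$, we have $\lambda(\fc)\subseteq\fb$ if and only if $\fc\subseteq\fb S'$.
\end{lemma}

\begin{proof}
If $\fc\subseteq\fb S'$, then $\lambda(\fc)\subseteq\fb$ by linearity. Conversely, choose a basis $b_i$ of $S'$ and write the dual basis as $\lambda(u_i\cdot-)$. Every $c\in\fc$ equals $\sum_i\lambda(u_ic)b_i$, which lies in $\lambda(\fc)S'$.
\end{proof}

\begin{corollary}\label{cor:compare}
For ideals $\fa,\fb\subseteq R_n$,
\begin{equation}\label{eq:adjoint}
\gamma(\fa)\subseteq\fb\quad\Longleftrightarrow\quad\psi(\fa)\subseteq\fb R_{n+1}.
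\end{equation}
Consequently, for every $K$,
\begin{equation}\label{eq:lower}
\psi_K(\fa R_K)\subseteq\gamma(\fa)R_K.
\end{equation}
\end{corollary}

\begin{proof}
The equivalence is Lemma \ref{lem:dual} with $\lambda=\theta_n$ and $\fc=\psi(\fa)$. For \eqref{eq:lower}, take $\fb=\gamma(\fa)$ and extend to $R_K$ using \eqref{eq:bc}.
\end{proof}

\begin{theorem}\label{thm:abs-sigma}
If $V$ is regular and $n\geq N$, then $\sigma(X_{V^{ne}},\Delta_{V^{ne}})R_K=\sigma(X_s,\Delta_s)$ for every perfect point $s$.
\end{theorem}

\begin{proof}
For $j<n$, the ideal $\psi(\sigma_jR_n)=\sigma_{j+1}R_{n+1}$ is extended from $R_n$. So \eqref{eq:adjoint} gives $\gamma(\sigma_jR_n)\subseteq\sigma_{j+1}R_n$, and by induction $\gamma^n(R_n)\subseteq\sigma_n$. On the other hand, iterating \eqref{eq:lower} gives $\psi_K^j(R_K)\subseteq\gamma^j(R_n)R_K$ for all $j$. Hence for $j\geq n$,
\[
\sigma_jR_K=\psi_K^j(R_K)\ \subseteq\ \gamma^j(R_n)R_K\ \subseteq\ \gamma^n(R_n)R_K\ \subseteq\ \sigma_nR_K.
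\]
Both ends equal $\sigma(X_s,\Delta_s)$ by Corollary \ref{cor:sigma}. For large $j$, the ideal $\gamma^j(R_n)$ is $\sigma(X_{V^{ne}},\Delta_{V^{ne}})$.
\end{proof}

\begin{remark}\label{rem:Fpure}
This remark is not needed for Theorem A. Suppose that $V$ is only $F$-pure and quasi-Gorenstein. Then $\theta$ still exists locally and is surjective, and $\theta_n$ is still a free generator since $R$ is flat over $A$. The implication $\Leftarrow$ in \eqref{eq:adjoint} is just linearity, so Theorem \ref{thm:abs-sigma} remains true once we check \eqref{eq:lower}.

Let $k\subseteq K$ be the residue field of $A_n$ at $s$. The maps $\theta^{1/q^n}(u\cdot-)$, for $u\in A_{n+1}$, induce $k$-linear functionals on the finite local $k$-algebra $A_{n+1}\otimes_{A_n}k$. Their common kernel is an ideal, and it is proper because $\theta$ is surjective. It is therefore killed by the map to $K$, so that map is a $K$-linear combination of these functionals. Thus the image in $R_K$ of any $c\in R_{n+1}$ is a $K$-linear combination of the images of the elements $\theta_n(uc)$. Letting $c$ range over $\psi(\fa)$ gives \eqref{eq:lower}.
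\end{remark}

\section{Relative test ideals}\label{sec:tau}

Let $W$ be the open set of points of $X^\circ\setminus\Supp D$ at which $f$ is smooth. It is dense in every fiber, because the fibers are geometrically reduced. The scheme $W_s$ is regular, and on it $\psi_K$ generates $\sHom(\O^{1/q},\O)$ by Lemma \ref{lem:represent}. When $V$ is regular, the same is true of $W_{V^{ne}}$ and $\gamma$. The following standard fact therefore applies to both.

\begin{lemma}\label{lem:regular}
Let $Y$ be regular and $F$-finite, and let $\lambda$ generate $\sHom(\O_Y^{1/q},\O_Y)$. A $\lambda$-stable ideal $\fa$ that is nonzero at every generic point is the unit ideal.
\end{lemma}

\begin{proof}
Localize, so that $Y$ is the spectrum of a regular local ring $S$ and $\fa\neq0$. Since $S^{1/q}$ is free over $S$, Lemma \ref{lem:dual} gives $\fa^{1/q}\subseteq\fa S^{1/q}$. That is, $\fa\subseteq\fa^{[q]}\subseteq\fa^2$. By Nakayama's lemma, $\fa=S$.
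\end{proof}

\begin{proposition}\label{prop:I}
There is an admissible ideal $I\subseteq\O_X$ with $I|_W=\O_W$. Here $X$ need not be affine.
\end{proposition}

\begin{proof}
On any chart, $\sigma_1R_K=\psi_K(R_K)$ is $\psi_K$-stable and generically nonzero, so it is the unit ideal on $W_s$ by Lemma \ref{lem:regular}. This holds for every $s$, so $\sigma_1$ is the unit ideal on $W_{V^e}$. Hence some power $\fc$ of the ideal sheaf of $X\setminus W$ satisfies $\fc\cdot\O_{X_{V^e}}\subseteq\sigma_1$. Take $I=\fc^{[p^2]}$.

Return to a chart, and let $\ft=\tau(X_s,\Delta_s)$. It suffices to show that $c^3\in\ft$ whenever $c\in R_K$ is the image of a section of $\fc$. We have $c\in\psi_K(R_K)$ by the choice of $\fc$. Also $c^k\in\ft$ for some $k$, because $c$ vanishes outside $W_s$ and $\ft$ is the unit ideal on $W_s$ by Lemma \ref{lem:regular}. If $k\geq4$, then $q(k-2)\geq k$, and so
\[
c^{k-1}\in c^{k-2}\psi_K(R_K)=\psi_K\big(c^{q(k-2)}R_K\big)\subseteq\psi_K(\ft)\subseteq\ft.
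\]
Descending on $k$, we obtain $c^3\in\ft$.
\end{proof}

From now on $I$ is any admissible ideal, and $N$ is the integer from Section \ref{sec:sigma}.

\begin{theorem}\label{thm:tau}
For $n\geq N$ and every perfect point $s$, we have $\tau_nR_K=\tau(X_s,\Delta_s)$.
\end{theorem}

\begin{proof}
By \eqref{eq:fiber} and Proposition \ref{prop:uniform}, $\tau_nR_K=\sum_{i\geq0}\psi_K^i(IR_K)$. This is the smallest $\psi_K$-stable ideal containing $IR_K$. It is generically nonzero, so it contains $\tau(X_s,\Delta_s)$. It is contained in $\tau(X_s,\Delta_s)$ because that ideal is stable and contains $IR_K$.
\end{proof}

\subsection{Comparison with the absolute test ideal}
We use the notation of Section \ref{subsec:abs}.

\begin{theorem}\label{thm:abs-tau}
If $V$ is regular, there is a dense open set $U\subseteq V$ such that for all $n\geq N$ and all perfect points $s$ of $U$, we have $\tau(X_{V^{ne}},\Delta_{V^{ne}})R_K=\tau(X_s,\Delta_s)$.
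\end{theorem}

\begin{proof}
Write $\ft=\tau(X_{V^{ne}},\Delta_{V^{ne}})\subseteq R_n$. The inclusion $\ft R_K\supseteq\tau(X_s,\Delta_s)$ holds at every perfect point of $V$. Indeed, $\ft R_K$ is $\psi_K$-stable by \eqref{eq:lower}. It is also generically nonzero, since $\ft$ is the unit ideal on $W_{V^{ne}}$ by Lemma \ref{lem:regular}.

We now choose $U$. Let $k$ be the fraction field of $A_{N+1}$. By Proposition \ref{prop:uniform}, the ideals $\tau_{N+1}$ and $\tau_NR_{N+1}$ agree over the perfect closure of $k$. By faithful flatness of field extensions they agree in $R_k$, which is the localization of $R_{N+1}$ at $A\setminus\{0\}$. Since $\tau_{N+1}$ is finitely generated, there is a nonzero $h\in A$ with $h\,\tau_{N+1}\subseteq\tau_NR_{N+1}$. Put $U=\Spec A[1/h]$, and replace $V$ by $U$.

For every $n\geq N$, formula \eqref{eq:bc} now gives
\[
\psi(\tau_NR_n)=\psi(\tau_N)R_{n+1}\subseteq\tau_{N+1}R_{n+1}\subseteq\tau_NR_{n+1}.
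\]
So $\tau_NR_n$ is $\gamma$-stable by \eqref{eq:adjoint}. It contains $IR_n$, and hence is nonzero at every generic point of $X_{V^{ne}}$, since by flatness these are generic points of the generic fiber. Therefore $\ft\subseteq\tau_NR_n$. By Theorem \ref{thm:tau}, $\ft R_K\subseteq\tau_NR_K=\tau(X_s,\Delta_s)$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}\label{rem:maps}
One may start from an arbitrary linear map $\phi:L^{1/q}\to\O_{X_{V^e}}$ instead of a divisor, and drop the G1 and S2 hypotheses. The absolute ideals are then those of $\psi_K$ and $\gamma$, and Section \ref{sec:sigma} needs no change. In Section \ref{sec:tau}, let $W$ be the part of the smooth locus of $f$ where $\phi$ generates $\sHom(L^{1/q},\O_{X_{V^e}})$. On the smooth locus this sheaf is invertible over $\O_X^{1/q}$ and commutes with base change. So the generic points of $X_s$ or $X_{V^{ne}}$ that lie over $W$ are exactly those at which $\psi_K$ or $\gamma$ is nonzero. If only these generic points are counted in the definitions of $\tau$ and of admissibility, the proofs apply word for word. For maps that are nonzero at all generic points, the definitions are unchanged.
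\end{remark}

It is asked in \cite[Section 4]{PSZ18} whether Theorem \ref{thm:abs-tau} holds with $U=V$ for large $n$. It does not.

\begin{example}\label{ex:U}
Let $p$ be odd, $e=1$, $A=\mathbb{F}_p[t]$, $R=A[x]$ and $\Delta=\frac12\Div(x^2-t)$. On the fiber $t=0$ the divisor is $\Div(x)$, and its test ideal is contained in the stable ideal $(x)$.

We have $R_n=\mathbb{F}_p[x,u]$ with $t=u^{p^n}$. Put $g=x^2-u^{p^n}$. We may take $\gamma^j=\Phi^j(g^{(p^j-1)/2}\cdot-)$, where the constant term of $\Phi^j(y)$ is the coefficient of $(xu)^{p^j-1}$ in $y$. By Lemma \ref{lem:regular}, the test ideal $\ft$ of $X_{V^n}$ contains $g^{p^l}$ for some $l$. For $j>n+l$, the constant term of
\[
\gamma^j\big(g^{p^l}u^{p^j-1-p^{n+l}}\big)\in\ft
\qquad\text{is}\qquad
-\binom{p^l+(p^j-1)/2}{p^l}\equiv-\frac{p+1}{2}\not\equiv0\pmod p,
\]
by Lucas' theorem. So for every $n$, the restriction of $\ft$ to the fiber $t=0$ is not contained in $(x)$.
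\end{example}

\end{document}
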